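# A Holographic Charged Lattice at Finite Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the conductivity of the holographic charged lattice of Aprile and Ishii without expanding in the lattice amplitude $V$ or truncating the Fourier series. For general striped sources and any temperature, we derive an exact formula for the weight $D$ of the zero-frequency delta function and show that $D/V^2$ strictly decreases with $V$. At zero temperature, $D$ is negative for every profile of zero mean and every stable amplitude. The lattice becomes unstable at a finite amplitude if and only if the source changes sign. For the source $V\cos Qx$ at zero temperature, the threshold obeys $1.91<V_*/Q<1.95$. Throughout the stable range we bound $D$ and the regular DC conductivity from both sides, and prove that the Drude-like enhancement persists. For a weak lattice at high temperature, the weight becomes positive and the enhancement turns into a depletion.

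## 1 Introduction

Holography gives access to transport in strongly coupled matter without translation invariance. When a neutral source is modulated at finite density, the delta function in the conductivity broadens into a Drude peak [1, 2], and the DC conductivity is fixed by a problem on the horizon [3, 4]. In the presence of a charged scalar a delta function survives, and at low frequency

$$\sigma(\omega)=\frac{iD}{\omega}+\sigma_0+\cdots,\qquad {\rm Re}\,\sigma\supset\pi D\,\delta(\omega). \tag{1.1}$$

In lattice models of holographic superconductors the weight $D$ is found to be positive [5, 6].

Aprile and Ishii [7] found an exception. They turned on a source $V\cos Qx$ for a charged operator, in the probe limit and at zero density. Along the direction of modulation they obtained $D<0$, together with a Drude-like enhancement $\sigma_0>1$. Their evidence was a fourth-order expansion in $V/Q$ at zero temperature and numerics with a few Fourier modes at finite temperature. They did not examine the stability of the background.

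To our knowledge, these findings have not been extended beyond those approximations. For homogeneous backgrounds, Donos, Kailidis and Pantelidou [8] expressed $\sigma_0$ through the horizon value of a static solution, and charged sources were studied in [8, 9]. Yin and Sun [10] bounded the stiffness of a homogeneous condensate, which is positive, by writing it as a minimum energy. Such arguments use the phase of the scalar or a positive photon mass term. The charged lattice has nodes, where the phase is singular, and its energy is indefinite.

In this paper we treat the indefinite problem directly. We prove that the negative weight and the enhancement hold at zero temperature for every stable amplitude, and we locate the end of the stable range to about one percent. The sign of the weight and the existence of an instability are established for general stripe profiles. We also find a contribution that is missing from the fourth-order coefficients of [7].

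Several ideas come from elsewhere. Nodes act like $\pi$-junctions, which can support spontaneous currents [11] and a negative local stiffness [12]. Holographic dark solitons, which also have nodes, are known numerically to be unstable [13]. Our formula for $D$ is modelled on the spectral representation for composite media [14]. Our horizon formula adapts [3, 4, 8], and our sum rule is of the type derived in [15].

Section 2 sets up the model and studies its stability. Section 3 derives the exact formulas for the conductivity. Section 4 gives quantitative results at zero temperature, and section 5 treats finite temperature. We conclude in section 6. Two appendices supply the estimates used in the text.

## 2 The Model

As in [7], we use the probe action of [16],

$$S=\int d^4x\sqrt{-g}\left(-\tfrac14F^2-|\partial\Phi-iA\Phi|^2+2|\Phi|^2\right), \tag{2.1}$$

on the background

$$ds^2=\frac1{r^2}\left(-f\,dt^2+\frac{dr^2}{f}+dx^2+dy^2\right),\qquad f=1-T^3r^3 .$$

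Here $T$ is $4\pi/3$ times the Hawking temperature. We use the standard quantization and the tortoise coordinate $z=\int_0^r dr/f\in(0,\infty)$.

The scalar is conformally coupled. Writing $\Phi=r(\chi+\eta+i\psi)/\sqrt2$ removes the factor $1/r^2$ from the metric and leaves a mass squared $U=T^3r$. The real field $\chi$ is the background, and $\eta,\psi$ are fluctuations.

### 2.1 The scalar profile

Let the source be $Vv(x)$, where $V>0$ and $v=\sum_k v_ke^{ikx}$ is a nonzero real trigonometric polynomial of period $2\pi/Q$. At $T=0$ we assume that $v$ has zero mean. The background has $A=0$ and

$$\chi=Vu,\qquad u=\sum_kv_ku_k(z)e^{ikx},\qquad \partial_z^2u_k=f(k^2+U)u_k, \tag{2.2}$$

with $u_k$ bounded and $u_k(0)=1$. Define $\alpha(k)=-\partial_zu_k(0)$. Integrating the derivative of the Wronskian of $u_k$ and $\partial_ku_k$ gives

$$\alpha'(k)=2k\int_0^\infty f u_k^2\,dz . \tag{2.3}$$

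At $T=0$ we have $u_k=e^{-|k|z}$ and $\alpha=|k|$.

We write $\langle\cdot\rangle$ for the average over $x$, and set $(b,\tilde b)=\int_0^\infty\langle b\tilde b\rangle dz$ and $\|b\|^2=(b,b)$. The letters $c,C,\gamma$ denote positive constants.

### 2.2 The energy of fluctuations

In the gauge $\delta A_t=0$, let $\Psi=(a_z,a,\psi)$ with $a_z=\delta A_z$ and $a=\delta A_x$. The quadratic Lagrangian per unit area is $\frac12N[\partial_t\Psi]-\frac12E[\Psi]$, where

$$N=\int dz\,\big\langle a_z^2/f+a^2+\psi^2\big\rangle, \tag{2.4}$$

$$\begin{aligned}E=\int dz\,\big\langle&(\partial_za-\partial_xa_z)^2+(\partial_z\psi-\chi a_z)^2+2a_z\psi\,\partial_z\chi\\&+f\big[(\partial_x\psi-\chi a)^2+2a\psi\,\partial_x\chi+U\psi^2\big]\big\rangle .\end{aligned} \tag{2.5}$$

The field $\eta$ decouples and has positive energy. Including $\delta A_y$ and dependence on $y$ only adds squares to $E$.

We always impose $\psi=0$ at $z=0$, and call $\Psi$ source-free if $a=0$ there as well. By (2.2), $E$ is unchanged when we add the gauge mode

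$$\Gamma\lambda=(\partial_z\lambda,\partial_x\lambda,\chi\lambda),\qquad \lambda|_{z=0}=0 .$$

We may therefore evaluate $E$ with $a_z=0$. With $b=\partial_za$ and $\psi=Vp$,

$$E=\|b\|^2+V^2M[a,p], \tag{2.6}$$

$$M=e[p]+\int dz\,f\big\langle u^2a^2-2a(u\partial_xp-p\partial_xu)\big\rangle,\qquad e[p]=\int dz\big\langle(\partial_zp)^2+f(\partial_xp)^2+fUp^2\big\rangle .$$

The form $M$ does not depend on $V$. Since $e$ is positive, we can eliminate the scalar exactly by defining $w[a]=\min_pM[a,p]$. The minimizer $p[a]$ solves

$$\partial_z^2p+f(\partial_x^2-U)p=f(u\,\partial_xa+2a\,\partial_xu),\qquad p|_{z=0}=0 . \tag{2.7}$$

The bilinear form associated with $w$ is

$$w(a,\tilde a)=(j[a],\tilde a),\qquad j[a]=f\,(u^2a-u\,\partial_xp+p\,\partial_xu). \tag{2.8}$$

The function $f(u^2+(\partial_xu)^2)$ decays exponentially in $z$, and $\langle p^2\rangle\le z\,e[p]$. The Cauchy–Schwarz inequality then gives

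$$|w[a]|+e[p[a]]\le C\int e^{-\gamma z}\langle a^2\rangle\,dz . \tag{2.9}$$

Let $Ib=\int_0^zb\,dz'$, so that $\langle(Ib)^2\rangle\le z\|b\|^2$. By (2.9), the formula

$$Rb=-\int_z^\infty j[Ib]\,dz',\qquad (\tilde b,Rb)=-w(I\tilde b,Ib), \tag{2.10}$$

defines a bounded self-adjoint operator that is independent of $V$. For source-free fields,

$$E=\big(b,(1-V^2R)b\big)+V^2e\big[p-p[Ib]\big]. \tag{2.11}$$

### 2.3 Stability

For stability we allow all perturbations, whether or not they have the period of the lattice. From (2.5), $E\ge-CN$. The evolution is therefore $\partial_t^2\Psi=-\mathcal L\Psi$, where $\mathcal L$ is the self-adjoint operator defined by $E$ in the norm $N$.

By the spectral theorem, exponentially growing solutions exist exactly when $E<0$ for some compactly supported $\Psi$. This is the usual energy principle [17]. The growing solutions are orthogonal to the gauge modes, so they obey the Gauss constraint. A periodic, $y$-independent field with $E<0$ also implies instability, because it can be cut off slowly.

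The bound (2.9) holds equally with the average replaced by an integral over all $x$, so small amplitudes are stable. By (2.6), $E/V^2$ decreases with $V$ at fixed $(a,p)$. Hence there is a threshold $V_*\in(0,\infty]$ such that the lattice is stable precisely for $V\le V_*$. Below the threshold,

$$1-V^2R\ \ge\ 1-V^2/V_*^2\ >0 . \tag{2.12}$$

Suppose first that $v\ge0$. The maximum principle gives $\chi>0$ for $z>0$. For compactly supported $\psi=\chi\theta$, an integration by parts using (2.2) gives

$$M=\int dz\,\big\langle u^2\big[(\partial_z\theta)^2+f(\partial_x\theta-a)^2\big]\big\rangle\ge0 . \tag{2.13}$$

By density $M\ge0$ in general, and $V_*=\infty$. The case $v\le0$ is identical.

Suppose instead that $v$ changes sign. Then $u(z,\cdot)$ changes sign for all $z$ in some interval. Take a smooth bump $p=p(z)$ supported in that interval, and set $a=-p\,\partial_xu/(u^2+\delta)$ with $\delta>0$. Then

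$$M\le e[p]-\int dz\,fp^2\left\langle\frac{(\partial_xu)^2}{u^2+\delta}\right\rangle .$$

The right side tends to $-\infty$ as $\delta\to0$, because $\partial_x\log|u|$ is not square integrable near a zero of $u$. Fixing $\delta$ so that $M<0$, we obtain $E<0$ at large $V$. We conclude that

$$\boxed{V_*<\infty\quad\text{if and only if $v$ changes sign.}} \tag{2.14}$$

## 3 Optical Conductivity

From now on $V<V_*$, and fields have the period of the lattice. We apply a homogeneous electric field along $x$ by imposing $a=1$ at $z=0$, with all other fluctuation sources zero. The averaged conductivity is $\sigma(\omega)=\langle\partial_za\rangle_{z=0}/(i\omega)$.

### 3.1 Low frequencies and the sum rule

At $\omega=is$ with $s>0$, the ingoing solution is the one with finite $N$. The field equations are the Euler–Lagrange equations of $F_s=E+s^2N$, which is positive on source-free fields. On shell $F_s=-\langle\partial_za\rangle_{z=0}$, so

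$$s\,\sigma(is)=K(s)\equiv\min_{a|_{z=0}=1}F_s[\Psi]. \tag{3.1}$$

By (2.11) and (2.12), $E$ itself has a unique minimizer with $a_z=0$ and $a|_{z=0}=1$. We call it the static solution, and use the subscript $H$ for limits as $z\to\infty$. In appendix A we show that $K(s)=D+\sigma_0s+O(s^2)$, with

$$D=\min_{a|_{z=0}=1}E,\qquad \sigma_0=\min_{\lambda(x)}\big\langle(a_H-\partial_x\lambda)^2+(\psi_H-\chi_H\lambda)^2\big\rangle . \tag{3.2}$$

The second minimum is over periodic functions. For a homogeneous background it reduces to the result $\sigma_0=a_H^2$ of [8].

At large $s$, the trial field $(0,e^{-sz},0)$ gives $K\le s+C/s$. Conversely,

$$F_s\ge\int dz\,\big[(\partial_z\langle a\rangle)^2+(s^2-C)\langle a\rangle^2\big]\ge\sqrt{s^2-C}.$$

Thus $K(s)=s+O(1/s)$.

Since $\mathcal L\ge0$, the solution $\Psi$ is analytic in $s^2$ away from the negative axis. Testing its equation against $\bar\Psi$ gives ${\rm Im}\,K={\rm Im}(s^2)\,N(\bar\Psi,\Psi)$. The Herglotz representation of such a function, with the two limits just found, is

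$$K(s)=D+\frac2\pi\int_{0^+}^\infty\frac{s^2\,{\rm Re}\,\sigma(\omega)}{s^2+\omega^2}\,d\omega , \tag{3.3}$$

where ${\rm Re}\,\sigma\,d\omega$ is a positive measure on $\omega>0$. This identifies $\sigma_0$ as the Poisson average of ${\rm Re}\,\sigma$ at $\omega=0^+$, which equals the pointwise limit whenever that exists. Subtracting $s$ and letting $s\to\infty$ gives

$$\lim_{s\to\infty}\int_{0^+}^\infty\frac{{\rm Re}\,\sigma(\omega)-1}{1+\omega^2/s^2}\,d\omega=-\frac\pi2D . \tag{3.4}$$

The sum rule, which was checked at second order in [7], therefore holds at every stable amplitude.

### 3.2 The weight of the delta function

For $a=1$, differentiating (2.2) with respect to $k$ shows that (2.7) is solved by

$$p=i\sum_kv_k(\partial_ku_k)e^{ikx}.$$

Using (2.8) and then (2.3), we find

$$\langle j[1]\rangle=f\sum_k|v_k|^2\partial_k(ku_k^2),\qquad w[1]=\frac12\sum_k|v_k|^2\alpha''(k). \tag{3.5}$$

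Define $h=-\int_z^\infty j[1]\,dz'$. This function is not identically zero, because $\partial_zh=v^2$ at $z=0$.

For $a=1+Ib$, the energy minimized over $p$ is

$$E=V^2w[1]-2V^2(h,b)+\big(b,(1-V^2R)b\big).$$

Its minimum is attained at

$$b=V^2(1-V^2R)^{-1}h , \tag{3.6}$$

which gives the exact weight

$$\boxed{D=\frac{V^2}2\sum_k|v_k|^2\alpha''(k)-V^4\big(h,(1-V^2R)^{-1}h\big).} \tag{3.7}$$

There are three consequences.

- **$D/V^2$ strictly decreases on $0<V<V_*$.** If $d\nu$ is the spectral measure of $R$ in the vector $h$, then $D/V^2=w[1]-\int V^2(1-V^2\kappa)^{-1}d\nu(\kappa)$. Its derivative with respect to $V^2$ is $-\int(1-V^2\kappa)^{-2}d\nu<0$.
- **At $T=0$, $D<0$ for every profile of zero mean and every $V<V_*$.** The first term in (3.7) vanishes because $\alpha=|k|$. The second is strictly negative by (2.12).
- **A negative weight requires a source that changes sign.** Otherwise (2.13) gives $D\ge\|b\|^2>0$.

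## 4 Analytic Results at Zero Temperature

We now take the lattice of [7] at $T=0$. We set $Q=1$ and shift $x$ so that $u=e^{-z}\sin x$.

The operator $R$ preserves the span of $\cos nx$ with $n$ even, and also the span with $n$ odd. We call these the even and odd sectors. Appendix B proves three bounds, with all Fourier modes retained:

- $R\ge-3/16$ in both sectors.
- $R\le5/32$ in the even sector.
- In the odd sector, the spectrum above $1/16$ consists of at most one eigenvalue.

### 4.1 The critical amplitude

The energy density in (2.6) contains no $x$-derivative of $a$. It is invariant under reflection about a node of $u$, with $a$ and $p$ even. It is also invariant under reflection about an antinode, with $a$ odd and $p$ even.

If any perturbation has negative energy, its energy is negative on some interval between a node and an adjacent antinode. Repeated reflection extends the fields on that interval to a periodic configuration with negative energy. The field $p$ stays continuous, jumps in $a$ cost nothing, and $b$ lies in the odd sector. It follows that $V_*^{-2}=\kappa_*$, where $\kappa_*$ is the top of the spectrum of $R$ in the odd sector.

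To bound $\kappa_*$, take $b=e^{-z}\cos x$. Equations (2.7), (2.8) and (2.10) give

$$p=\frac{4e^{-z}-e^{-2z}-3}{8}+\frac{(4+3z)e^{-2z}-4e^{-z}}{8}\cos2x,$$

$$Rb=\frac{6e^{-z}-3(1+z)e^{-3z}}{16}\cos x+\frac{(1+3z)e^{-3z}}{48}\cos3x .$$

Therefore

$$\nu_1=\frac{(b,Rb)}{\|b\|^2}=\frac{33}{128},\qquad \nu_2=\frac{\|Rb\|^2}{\|b\|^2}=\frac{959}{13824}.$$

The spectral bounds imply $(\kappa_*-R)(R+\frac3{16})\ge0$ and $(R-\kappa_*)(R-\frac1{16})\ge0$. The second inequality is Temple's argument [18]. Taking expectation values in $b$,

$$0.264<\frac{\nu_2+\frac3{16}\nu_1}{\nu_1+\frac3{16}}\le\kappa_*\le\frac{\nu_2-\frac1{16}\nu_1}{\nu_1-\frac1{16}}<0.273 .$$

Restoring $Q$, we obtain

$$\boxed{1.91<V_*/Q<1.95 .} \tag{4.1}$$

The marginal mode carries bulk magnetic flux of opposite sign on neighbouring nodes. A homogeneous electric field excites only the even sector, so the averaged conductivity does not detect this instability.

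The alternative quantization, which was also used in [7], behaves differently. The energy is still (2.5), but $\psi$ is free at the boundary. Take $a_z=0$, $\psi=e^{-\delta^2z}$ and $a=-\delta\,ze^{-z}\cos x$. Then $E=-V\delta/4+O(\delta^2)$, so in that quantization the zero-temperature lattice is unstable for every $V>0$.

### 4.2 The weight and the Drude-like enhancement

For $a=1$ the solution of (2.7) is $p=-ze^{-z}\cos x$, which gives

$$h=e^{-2z}\left(\frac z2+\frac{\cos2x}4\right). \tag{4.2}$$

For $a=Ih$ the solution is

$$p=\frac{(5-8z)e^{-z}-(5+4z)e^{-3z}}{64}\cos x+\frac{(3+4z)e^{-3z}-3e^{-z}}{96}\cos3x,$$

and hence

$$\begin{aligned}Rh={}&\frac{(8z-3)e^{-2z}+(5+6z)e^{-4z}}{128}+\frac{12e^{-2z}-(11+20z)e^{-4z}}{384}\cos2x\\&+\frac{(1+4z)e^{-4z}}{384}\cos4x .\end{aligned}$$

Elementary integration yields

$$\|h\|^2=\frac1{64},\qquad m_1=\frac{(h,Rh)}{\|h\|^2}=\frac{133}{1728},\qquad m_2=\frac{\|Rh\|^2}{\|h\|^2}=\frac{4675}{442368}.$$

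Put $\epsilon=V^2/Q^2$. By (4.1), $\epsilon<4$ in the stable range. According to (3.7), $-64D/(Q\epsilon^2)$ is the mean of $(1-\epsilon\kappa)^{-1}$ in a probability measure on $[-\frac3{16},\frac5{32}]$ with moments $m_1$ and $m_2$.

Jensen's inequality bounds this mean from below. The identity $(1-\epsilon\kappa)^{-1}=1+\epsilon\kappa+\epsilon^2\kappa^2/(1-\epsilon\kappa)$ bounds it from above. For all $V<V_*$ we obtain

$$\boxed{\frac{\epsilon^2}{64}\,\frac1{1-m_1\epsilon}\ \le\ -\frac DQ\ \le\ \frac{\epsilon^2}{64}\left(1+m_1\epsilon+\frac{m_2\epsilon^2}{1-5\epsilon/32}\right).} \tag{4.3}$$

We turn to $\sigma_0$. Here $\chi_H=0$. Also $\psi_H=0$, because $\psi$ contains only odd harmonics. Thus (3.2) reduces to $\sigma_0=\langle a_H\rangle^2$, where $\langle a_H\rangle=1+\int\langle b\rangle dz$.

By the symmetry of $w$, any square-integrable $\tilde b$ satisfies

$$\int\langle R\tilde b\rangle dz=-w(z,I\tilde b)=(g,\tilde b),\qquad g=-\int_z^\infty j[z]\,dz'.$$

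For $a=z$ the solution of (2.7) is $p=-\frac12(z^2+z)e^{-z}\cos x$, so

$$g=\frac{e^{-2z}}8\big[1+2z+2z^2+(1+2z)\cos2x\big], \tag{4.4}$$

$$\|g\|^2=\frac{43}{2048},\qquad(g,h)=\frac{17}{1024},\qquad(g,Rh)=\frac{2317}{1327104}.$$

Inserting (3.6) and using $\int\langle h\rangle dz=1/8$ gives

$$\langle a_H\rangle=1+\frac\epsilon8+\frac{17\epsilon^2}{1024}+\epsilon^3\big(g,(1-\epsilon R)^{-1}Rh\big). \tag{4.5}$$

For $\epsilon<4$ the spectrum of $(1-\epsilon R)^{-1}$ in the even sector lies in $[\frac47,\frac83]$. This operator therefore differs from $\frac{34}{21}$ by at most $\frac{22}{21}$ in norm. Since $(g,Rh)>0.93\,\|g\|\|Rh\|$ and $0.93>22/34$, the last term of (4.5) is positive. It is bounded above by using $\|g\|\|Rh\|<1/512$ and $R\le5/32$. For all $V<V_*$,

$$\boxed{0<\sqrt{\sigma_0}-\left(1+\frac\epsilon8+\frac{17\epsilon^2}{1024}\right)<\frac{\epsilon^3}{512-80\epsilon}.} \tag{4.6}$$

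In particular $\sigma_0>1+V^2/4Q^2$ throughout the stable range. Evaluating (4.3) and (4.6) at two amplitudes gives the following intervals.

| $V/Q$ | $-D/Q$ | $\sigma_0$ |
|---|---|---|
| $1$ | $(0.0169,\ 0.0171)$ | $(1.303,\ 1.309)$ |
| $1.9$ | $(0.281,\ 0.325)$ | $(2.78,\ 3.53)$ |

### 4.3 Comparison with the small lattice expansion

Expanding (4.3) and (4.5), we find

$$D=-\frac{V^4}{64Q^3}+O(V^6),\qquad \sigma_0=1+\frac{V^2}{4Q^2}+\frac{25V^4}{512Q^4}+O(V^6). \tag{4.7}$$

The second-order terms agree with [7]. The fourth-order coefficients quoted there are $-1/128$ and $19/512$. These are exactly the values obtained by deleting the $\cos2x$ terms from (4.2) and (4.4), which changes $\|h\|^2$ to $1/128$ and $(g,h)$ to $11/1024$. When the uniform gauge field is the only source, the second harmonic contributes at the same order and doubles the leading weight.

Since $\|R\|\le3/16$ in the even sector, both series in (4.7) converge for $V^2<16Q^2/3$. This includes the whole stable range.

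## 5 Results at Finite Temperature

For $v=\sin Qx$ and $T>0$, equation (3.7) gives

$$D<\tfrac14\alpha''(Q)V^2\qquad(0<V<V_*), \tag{5.1}$$

and the two sides differ by $O(V^4)$.

To expand $\sigma_0$, note that the solution $p[1]$ of section 3.2 obeys $\langle p_Hu_H\rangle=0$, and that the nonconstant part of $a_H$ is $O(V^2)$. The minimization in (3.2) therefore matters only at order $V^4$, and

$$\sigma_0=1+V^2\Big(\langle p_H^2\rangle+2\int\langle h\rangle dz\Big)+O(V^4).$$

With (3.5), this becomes

$$\sigma_0=1+V^2\left[\tfrac12\big(\partial_Qu_Q\big)_H^2-\partial_Q\Big(Q\int_0^\infty zfu_Q^2\,dz\Big)\right]+O(V^4). \tag{5.2}$$

For $Q\gg T$, solving (2.2) to first order in $T^3$ gives

$$u_Q=e^{-Qr}\left[1+T^3\Big(\frac r{8Q^2}+\frac{r^2}{8Q}+\frac{r^3}4-\frac{Qr^4}8\Big)+\cdots\right],\qquad z=r+\frac{T^3r^4}4+\cdots .$$

The horizon term in (5.2) is exponentially small. We find $\alpha=Q-T^3/8Q^2+\cdots$, so that at order $V^2$

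$$D=-\frac{3T^3V^2}{16Q^4}+\cdots,\qquad\sigma_0=1+\frac{V^2}{4Q^2}\left(1+\frac{4T^3}{Q^3}+\cdots\right). \tag{5.3}$$

Thus $\alpha''(Q)<0$ for sufficiently large $Q/T$. By (5.1), the weight is then negative at every stable amplitude, and it appears already at second order.

For $Q\ll T$, we use the fact that $u_Q$ is smooth and even in $Q$. As $Q/T\to0$, equation (2.3) gives $\alpha''\to2\int fu_0^2dz>0$, while the bracket in (5.2) tends to $-\int zfu_0^2dz<0$. A weak lattice at high temperature therefore has $D>0$ and $\sigma_0<1$. Since $D/V^2$ is decreasing, $D$ can change sign at most once as $V$ grows to $V_*$.

Reference [7] inferred from numerics that $\sigma_0=1+V^2/4Q^2$ is independent of temperature. That fit was made at fixed $T/V\le1$, where the correction in (5.3) is of order $(V/Q)^5$. At fixed $T/Q$, the coefficient of $V^2$ depends on temperature and even changes sign.

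## 6 Conclusions and Discussion

Eliminating the scalar fluctuation reduces the static response of the charged lattice to a single bounded operator that does not depend on the amplitude. The weight (3.7) then has two parts. The first is the curvature of the scalar response $\alpha(k)$. The second is the energy gained when bulk magnetic flux relaxes, and is always negative. At zero temperature only the second part remains, which explains the sign found in [7] and extends it to every stable amplitude and every profile of zero mean.

A negative weight is compatible with linear stability when the boundary gauge field is held fixed. However, it requires a source that changes sign, and every such source becomes unstable at large amplitude. For the cosine lattice at zero temperature this happens before $V=2Q$. The limit $Q/V\to0$, raised as an open problem in [7], therefore cannot be reached at zero temperature within stable backgrounds of this form.

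We have not determined the line shape at real frequencies, the numerical value of $V_*$ at $T>0$, or the end point of the instability. The symmetry of the marginal mode suggests a state with alternating currents through the nodes. Constructing that state, and including backreaction and finite density, are natural next steps.

## A Low Frequency Expansion

Here we derive (3.2) from (3.1).

**The static solution.** This solution approaches its limit exponentially in $z$. For $T>0$, it is a finite-action solution on the smooth Euclidean black hole of a system that is elliptic up to gauge. It is therefore smooth in $r$ at the horizon.

For $T=0$, the static equations include $\partial_zb=V^2j[a]$ and $\partial_xb=\chi\partial_z\psi-\psi\partial_z\chi$. Their right sides carry a factor that decays at least as $e^{-Qz}$, so $a$ and $\partial_xa$ converge exponentially. Equation (2.7) then shows that $\psi$ tends exponentially to a constant.

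Let $\lambda_H$ be a minimizer in (3.2). Subtract from the static solution a gauge mode whose parameter vanishes at $z=0$ and equals $\lambda_H(x)$ for $z\ge z_0$. Call the result $\Psi_0=(a_z^0,Y)$, with $Y=(Y^a,Y^\psi)$. Then $a_z^0=0$ for $z\ge z_0$. The quantities

$$\partial_zY,\qquad \langle|Y|^2\rangle-\sigma_0,\qquad \mathcal G=\partial_xY^a-\chi Y^\psi$$

all decay exponentially. For $\mathcal G$, this follows from the Euler–Lagrange equation of $\lambda_H$.

**The trial field.** Let $\xi=1$ for $z\le z_0$ and $\xi=e^{-s(z-z_0)}$ for $z\ge z_0$. Expanding the squares in (2.5) gives

$$E[\xi\Psi_0]=E(\Psi_0,\xi^2\Psi_0)+\int(\partial_z\xi)^2\langle|Y|^2\rangle dz .$$

The first term equals $D$ by stationarity, and the second is $s\sigma_0/2+O(s^2)$. Also $s^2N[\xi\Psi_0]=s\sigma_0/2+O(s^2)$. Hence

$$F_s[\xi\Psi_0]=D+\sigma_0s+O(s^2). \tag{A.1}$$

**The error.** Write a source-free field as $\Xi=(0,X)+\Gamma\lambda$. Equations (2.9), (2.11) and (2.12) give

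$$F_s[\Xi]\ge c\,\|\partial_zX\|^2+s^2\|\partial_z\lambda\|^2 .$$

Consequently $\langle|X|^2\rangle+s^2\langle\lambda^2\rangle\le Cz\,F_s[\Xi]$, with $C$ independent of $s$.

Using gauge invariance, the relation $E(\Psi_0,(0,\xi X))=0$ and integration by parts, we obtain

$$\begin{aligned}F_s(\xi\Psi_0,\Xi)={}&s\langle Y\cdot X\rangle_{z_0}+2s\int_{z_0}^\infty\xi\langle\partial_zY\cdot X\rangle dz\\&+s^2\int_0^{z_0}\big\langle Y\cdot X+a_z^0\,\partial_z\lambda/f\big\rangle dz-s^2\int_0^\infty\xi\langle\lambda\,\mathcal G\rangle dz .\end{aligned}$$

For small $s$, each term is at most $Cs\,F_s[\Xi]^{1/2}$ in absolute value.

Now let $\Xi$ be $\xi\Psi_0$ minus the minimizer of (3.1). Then $F_s[\Xi]=F_s(\xi\Psi_0,\Xi)$, so $F_s[\Xi]\le C^2s^2$. Since $K(s)=F_s[\xi\Psi_0]-F_s[\Xi]$, equation (A.1) gives $K(s)=D+\sigma_0s+O(s^2)$.

## B Spectral Bounds at Zero Temperature

Let $a=Ib=\sum_na_n(z)e^{inx}$, with $a_{-n}=a_n$ real. Put $b_n=\partial_za_n$ and $y_n=e^{-z}a_n$.

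**The lower bound.** As a form in $b_n$, $\|y_n\|^2$ has kernel $\frac12e^{-2\max(z,z')}$. Its Hilbert–Schmidt norm is $1/\sqrt{32}<3/16$, so

$$\|y_n\|^2\le\tfrac3{16}\|b_n\|^2 . \tag{B.1}$$

Choosing $p=0$ in $M$ gives $w[a]\le\sum_n\|y_n\|^2$. Thus $R\ge-3/16$.

**Fourier decomposition.** Let $G_m$ be the Dirichlet Green's function of $-\partial_z^2+m^2$. The $m$-th harmonic of the source in (2.7) is $S_m/2$, where

$$S_m=(m+1)y_{m-1}-(m-1)y_{m+1}.$$

Therefore

$$w[a]=\frac14\sum_{m\in\mathbb Z}w_m,\qquad w_m=\|y_{m-1}-y_{m+1}\|^2-(S_m,G_mS_m),$$

with $w_{-m}=w_m$. For $m\ge2$ we use $G_m\le1/(m^2-1)$. The cross terms cancel, leaving

$$w_m\ge\frac{2\|y_{m+1}\|^2}{m+1}-\frac{2\|y_{m-1}\|^2}{m-1}. \tag{B.2}$$

The right side telescopes, which controls all higher harmonics at once.

**The even sector.** Only odd $m$ occur. The sum of (B.2) over $m\ge3$ is $-\|y_2\|^2$, so

$$\begin{aligned}(b,Rb)&\le2(y_0,G_1y_0)-\tfrac12\|y_0\|^2+(y_0,y_2)\\&\le\tfrac53(y_0,G_1y_0)+\tfrac32\|y_2\|^2 .\end{aligned}$$

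In the second step we used $(y_0,y_2)\le\frac16\|y_0\|^2+\frac32\|y_2\|^2$ and $G_1\le1$.

The kernel of $G_1$ is $e^{-\max(z,z')}\sinh\min(z,z')$. As a positive form in $b_0$, $(y_0,G_1y_0)$ therefore has trace

$$\iint\min(z,z')\,e^{-z-z'}G_1(z,z')\,dz\,dz'=\frac3{32}.$$

Together with (B.1), this gives

$$(b,Rb)\le\tfrac5{32}\|b_0\|^2+\tfrac9{32}\|b_2\|^2\le\tfrac5{32}\|b\|^2,$$

because $\|b\|^2\ge\|b_0\|^2+2\|b_2\|^2$.

**The odd sector.** Only even $m$ occur, and $w_0=-4(y_1,G_0y_1)$. Summing (B.2) over $m\ge2$ gives

$$(b,Rb)\le(y_1,G_0y_1)+\|y_1\|^2 .$$

Set $q=\int_z^\infty y_1dz'$, so that the right side is $\|q\|^2+\|\partial_zq\|^2$. The function $\beta=q+\partial_zq$ equals $\int_z^\infty e^{-z'}b_1dz'$, and $\beta(0)=q(0)$. The right side is therefore $\|\beta\|^2+\beta(0)^2$.

It follows that $R\le R_0$, where the positive operator $R_0$ annihilates the higher harmonics and acts on the first with kernel

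$$\tfrac12e^{-z-z'}\big(1+\min(z,z')\big).$$

The trace of $R_0$ is $3/8$, and its Rayleigh quotient on $e^{-z}$ is $5/16$. Its second eigenvalue is thus at most $1/16$. By the min–max principle, the spectrum of $R$ above $1/16$ consists of at most one eigenvalue.
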